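\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\bbC}{\mathbb C}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\tr}{\operatorname{tr}}

\newcommand{\pentapent}[1]{\begin{tikzpicture}[baseline=-2pt,rotate=#1]
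\draw (0,-.3)--(0,.3);
\foreach \t in {0,180}{\begin{scope}[rotate=\t]
\draw (0,.3)--(.4,.45)--(.7,0)--(.4,-.45)--(0,-.3);
\draw (.4,.45)--(60:1) (.7,0)--(0:1) (.4,-.45)--(-60:1);
\end{scope}}
\end{tikzpicture}}
\newcommand{\tripent}{\begin{tikzpicture}[baseline=-2pt]
\foreach \t in {0,120,240}{\begin{scope}[rotate=\t]
\draw (0,0)--(90:.45)--(60:.68)--(0:.68)--(-30:.45);
\draw (60:.68)--(60:1) (0:.68)--(0:1);
\end{scope}}
\end{tikzpicture}}

\title{Trivalent categories and an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Morrison, Peters and Snyder classified the trivalent categories for which the dimensions of $\cC_n=\Hom(1\to X^{\otimes n})$, $0\le n\le 6$, are at most $1,0,1,1,4,11,40$. We find the optimal form of their theorem. Their list is complete under the weaker hypotheses $\dim\cC_4\le4$ and $\dim\cC_6\le41$, and neither number can be increased. We also classify the categories with $\dim\cC_4\le 4$ and $\dim\cC_6=42$. Each is specified by a point of the elliptic curve $y^2=x^3+x^2-x$, outside an explicit finite set, together with countably many free parameters. The curve passes through the parameters of the Haagerup category $H3$. The new categories satisfy a skein relation which rotates a pair of adjacent pentagons, and most of our work goes into proving that this relation is consistent.
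\end{abstract}

\maketitle

\section{Introduction}

A trivalent category is a skein theory for planar trivalent graphs. It has a vector space $\cC_n$ of graphs with $n$ boundary points modulo relations, and upper bounds on the dimensions of these spaces force relations to hold. Kuperberg \cite{Kup} used this principle to characterize quantum $G_2$. Morrison, Peters and Snyder \cite{MPS} took it much further. They showed that if $\dim\cC_0,\dots,\dim\cC_6$ are at most $1,0,1,1,4,11,40$, then $\cC$ is $SO(3)_q$, $OSp(1|2)$, an $ABA$ category, $(G_2)_q$, or the Haagerup category $H3$ or its Galois conjugate. We call these the \emph{known} categories. They left open whether there are any examples with $\dim\cC_4=4$, $\dim\cC_5=11$ and larger $\cC_6$, and suggested that there might be none.

In this paper we determine exactly where their list stops being complete, and what comes next.

\begin{thm}\label{thm:41}
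Every trivalent category with $\dim\cC_4\le4$ and $\dim\cC_6\le41$ is one of the known categories.
\end{thm}

There is no hypothesis on $\cC_5$. To state the second theorem, consider the following functions on the elliptic curve $y^2=x^3+x^2-x$:
\begin{equation}\label{eq:dt}
\begin{gathered}
d=y-x-xy,\qquad t=\frac{x^2+x+y}{x(1+y)},\\
P_4=x^2+y-1,\qquad P_5=x+y+1,\qquad P_6=y-xy-x^2 .
\end{gathered}
\end{equation}
Let $\Omega$ be the set of points of the affine curve at which $y(x^2-1)\,d\,P_4P_5P_6\ne0$.

\begin{thm}\label{thm:42}
The trivalent categories with $\dim\cC_4\le4$ and $\dim\cC_6=42$ are in bijection with $\Omega\times\bbC^{\cP}$, where $\cP$ is the countably infinite set of closed graphs in Definition \ref{def:prime}. The point of $\Omega$ gives the loop value $d$ and the triangle value $t$ by \eqref{eq:dt}, and the other coordinates are the values of the graphs in $\cP$. All of these categories have dimensions $1,0,1,1,4,11,42$.
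\end{thm}

The following table summarizes the situation.

\medskip
\begin{center}
\begin{tabular}{c|c|l|l}
$\dim\cC_4$ & $\dim\cC_6$ & new examples & reference\\ \hline
$\le4$ & $\le41$ & none & Theorem \ref{thm:41}\\
$4$ & $42$ & a family over an elliptic curve & Theorem \ref{thm:42}\\
$5$ & $\le41$ & include free products & Example \ref{ex:free}
\end{tabular}
\end{center}
\medskip

We use the definition of a trivalent category from \cite{MPS}, which does not ask for semisimplicity or for $\cC_n$ to be finite dimensional when $n$ is large. We do not claim either property for the categories in Theorem \ref{thm:42}.

The six-point relations used in \cite{MPS} simplify a pair of adjacent pentagons. Ours only rotates it, up to simpler terms, so the confluence method of Sikora and Westbury \cite{SW} does not apply directly. (Relations which do not simplify have also been studied, for spiders, by Hagemeyer \cite{Hag}.) We group pentagons into clusters, and show that there are just two obstructions to consistency inside a cluster, with seven and eight boundary points. Both vanish along the whole curve. We then define the invariant of closed graphs by induction on their size. The combinatorial tools are standard ones: Newman's lemma \cite{New}, sparsity counts as in rigidity theory \cite{LS}, and the uncrossing of edge cuts.

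Later work on trivalent skein theories has dealt with braided categories \cite{MST} and with deformations \cite{SS}. We know of no earlier improvement of the bound $40$. Apart from the results quoted in Fact \ref{fact:MPS}, our proofs do not use a computer.

\section{Trivalent categories}

A \emph{trivalent category} is a nondegenerate pivotal category over $\bbC$ with an object $X$ such that $\cC_n=\Hom(1\to X^{\otimes n})$ has dimension $1,0,1,1$ for $n=0,1,2,3$, and which is generated by a rotationally invariant element of $\cC_3$. We scale this vertex so that a bigon equals a strand. A loop then has a value $d\neq0$, and a triangle is $t$ times a vertex.

An \emph{$n$-box} is a trivalent graph in a disc with $n$ legs on the boundary. Its \emph{degree} is its number of vertices. Closed components are regarded as graphs on the oriented sphere and may be moved freely. \emph{Corner $i$} is the part of the boundary between legs $i$ and $i+1$. Its \emph{angle} is the number of vertices passed when walking around the graph from leg $i$ to leg $i+1$, or $\infty$ if these legs lie in different components. At a corner of angle $0$, $1$ or $2$ we say that there is a \emph{cup}, a \emph{fork} or an $H$. At any corner we may attach a \emph{cap}, a $Y$, an $H$ or an \emph{ear}. This means joining the two legs by a path with $0$, $1$, $2$ or $3$ new vertices, each carrying a new leg.

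Faces of a box always mean internal faces, and a face is \emph{small} if it has at most four sides. For $n\le 6$, an $n$-box is \emph{basic} if it has no closed components, no small faces and at most two faces. There are $1,0,1,1,4,11,44$ basic boxes. Those which are not forests are the pentagon, the six \emph{pentaforks} (a pentagon with a fork on one leg), the hexagon, and the three \emph{pentapents}. The pentapents are drawn below, followed by the \emph{tripent}, which is not basic.
\[
\pentapent{0}\qquad\pentapent{60}\qquad\pentapent{120}\qquad\qquad\tripent
\]
We write $\Pi_i$ for the pentapent with angle $3$ at corners $i$ and $i+3$. Its other angles are $2$. The four basic $4$-boxes, viewed as endomorphisms of $X^{\otimes2}$, are $1$, the cup-cap $U$, and the two trees $I$ and $H$.

We need the following results from \cite{MPS}.

\begin{fact}\label{fact:MPS}
Let $\cC$ be a trivalent category.
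\begin{enumerate}[(a)]
\item If $\dim\cC_4\le3$, or if $\dim\cC_4=4$ and $\dim\cC_5\le10$, or if $\dim\cC_4=4$, $\dim\cC_5=11$ and $\dim\cC_6\le40$, then $\cC$ is known. The known categories have $\dim\cC_6\le37$ \cite[\S\S4--6]{MPS}.
\item If $\dim\cC_4=4$, then $1,U,I,H$ is a basis, and the square satisfies $H^2=a(I+H)+b(1+U)$ for scalars $a,b$ determined by $d$ and $t$. If also $\dim\cC_5\ge11$, the basic $5$-boxes are linearly independent \cite[Proposition 4.16, Lemma 5.15]{MPS}.
\item Suppose that $\dim\cC_4=4$ and that there is a \emph{pentafork relation}, that is, a linear relation among pentaforks and forests in which some pentafork appears. Then for $n\le6$ the basic boxes with at most one face span $\cC_n$ \cite[Corollary 6.22, Lemma 6.23]{MPS}. In particular $\cC$ is known.
\item $\cC$ is determined by its invariant $f$ of closed graphs: $\cC_n$ is the span of all $n$-boxes modulo the radical of the pairing given by $f$. Any invariant which is multiplicative under disjoint union, and for which these quotients are spanned by the basic boxes and have dimensions $1,0,1,1$ for $n\le3$, arises in this way \cite[Appendix A]{MPS}.
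\end{enumerate}
\end{fact}

\begin{ex}\label{ex:free}
The hypothesis on $\cC_4$ in Theorem \ref{thm:41} cannot be weakened. Apply the free product construction of the $ABA$ categories \cite[\S5]{MPS} with $\operatorname{Rep}SO(3)$ in place of the golden category, and with Temperley--Lieb loop value at least $2$. As explained there, the $n$-box space of the result is a sum over noncrossing partitions, in which a block of size $2,3,4,5,6$ contributes a factor of dimension $1,1,3,6,15$. This gives dimensions $5,11,41$ for $n=4,5,6$. The subcategory generated by the vertex is unitary, hence trivalent. It has $\dim\cC_4=5$, because $I,H,H^2$ are independent in $\operatorname{Rep}SO(3)$.
\end{ex}

\section{Small graphs}

\begin{lem}\label{lem:small}
Let $S$ be a connected $n$-box, $1\le n\le6$, which has no small face and is not basic. Then $S$ has at least three pentagons. If $\deg S\le11$ then $S$ is a tripent.
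\end{lem}
\begin{proof}
We use induction on the degree. Cutting an internal bridge gives two boxes with $n+2$ legs in all. If both were basic then $S$ would be, so one is a non-basic box with at most six legs. If that one is a tripent, the other has at most two legs and is non-basic too. In either case induction applies.

Otherwise $S$ is bounded by a simple cycle with $n$ edges pointing out and $j$ pointing in, and Euler's formula gives $\sum_\varphi(6-|\varphi|)=6-n+j$, summed over the faces. If $j\le2$, then either $S$ is a polygon or a pentapent, or induction applies to a box inside the cycle. If $j\ge3$ there are at least $9-n$ pentagons. With $k$ faces the degree is $2k+n-2$, so degree at most $11$ forces $j=3$ and $(n,k)=(6,3)$ or $(5,4)$. The inside of the cycle is then a vertex or a triangle, and the triangle is excluded.
\end{proof}

Write $a=\alpha+\beta$ and $b=-\alpha\beta$, and put $u=t-\alpha$ and $v=t-\beta$. Multiplying the square relation by $I$ and by $U$ gives
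\begin{equation}\label{eq:param}
uv=\alpha+\beta,\qquad (1-\alpha)(1-\beta)=-\alpha\beta d .
\end{equation}
In particular $2\alpha=uv-u+v$ and $2\beta=uv+u-v$. For any solution of \eqref{eq:param} with $d\ne0$, let $\cF_n$ be the span of the $n$-boxes modulo the \emph{small face relations}. These are the relations for the loop, bigon, triangle and square, together with the vanishing of all $1$-boxes.

\begin{lem}\label{lem:confluent}
The small face relations are confluent. Hence the boxes containing no loop, small face or $1$-box form a basis of $\cF_n$.
\end{lem}
\begin{proof}
As in \cite{SW}, it is enough to consider two adjacent small faces in a diagram containing no $1$-box. A neighbourhood of their common edge is an $H$, with a cap, a $Y$ or an $H$ attached above and another below. The two reductions agree because, by \eqref{eq:param}, the relations make $\operatorname{span}(1,U,I,H)$ an associative algebra. Indeed it is $\bbC U\times\bbC I\times K$, where $K$ has unit $e=1-I-U/d$ and
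\[
K=\bbC[c]/(c-\alpha)(c-\beta),\qquad c=eH. \qedhere
\]
\end{proof}

Let $\cB_n\subset\cF_n$ be the span of the basic boxes. We write $S\cdot T$ for the closed graph made by gluing two $n$-boxes. A connected closed graph of degree at most $18$ has fewer than twelve faces, so it has a small face. Thus $S\cdot T$ has a scalar value $\langle S,T\rangle$ whenever $\deg S+\deg T\le18$, and this value is unchanged by reflection. We call an element of $\cB_6$ \emph{null} if it is orthogonal to $\cB_6$.

\section{Diagrams with six boundary points}

Theorem \ref{thm:41}, and part of Theorem \ref{thm:42}, follow from the next proposition.

\begin{prop}[Non-existence]\label{prop:nonexistence}
Let $\cC$ be a trivalent category which is not known, with $\dim\cC_4\le4$ and $\dim\cC_6\le42$. Then its dimensions are $1,0,1,1,4,11,42$, the basic boxes span $\cC_n$ for $n\le6$, and $(d,t)$ comes from a unique point of $\Omega$.
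\end{prop}

\subsection*{Proof of Proposition \ref{prop:nonexistence} (Non-existence)}
By Fact \ref{fact:MPS}, $\cC_4=\cB_4$, the space $\cB_5$ embeds in $\cC_5$, and there is no pentafork relation.

View $5$-boxes as maps $X^{\otimes3}\to X^{\otimes2}$ and $6$-boxes as endomorphisms of $X^{\otimes3}$. A subscript $i$ means that an operator acts on strands $i,i+1$, and $*$ is reflection in a horizontal line. Put $W=Y_2H_1=Y_1H_2$. Then $e\cB_5$ is a free $K$-module with basis $Y_1,Y_2,W$ (we suppress the factor $e$). The matrix of products $ST^*\in K$ in this basis is
\begin{equation}\label{eq:gram5}
\begin{pmatrix}1&c&tc\\ c&1&tc\\ tc&tc&atc+b+ac^2\end{pmatrix},
\qquad\text{with determinant } -(1-c)^2\nu_\alpha\nu_\beta .
\end{equation}
Here $\nu_h=(t-\bar h)c-\bar h$, where $(h,\bar h)$ is $(\alpha,\beta)$ or $(\beta,\alpha)$.

Nine of the basic $6$-boxes are the alternating words in $H_1,H_2$ of length at most four. The two of length three are pentaforks and the two of length four are pentapents. The other $35$ factor through $X^{\otimes2}$. They span $\cI=\cB_5^*\cB_5$, which is stable under multiplication by $H_1$ and $H_2$.

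\begin{lem}\label{lem:forty}
These $35$ boxes and the five words of length at most two are linearly independent in $\cC$.
\end{lem}
\begin{proof}
The $\cC_4$-module $\cB_5$ is projective. By nondegeneracy, every $\cC_4$-linear map $\cB_5\to\cC_4$ is composition with a morphism of $\cC$. So $\cB_5^*\otimes_{\cC_4}\cB_5$, which has dimension $1+16+18=35$, embeds in $\cC_6$.

Suppose a relation involves one of the five words. Multiplying on the left by $H_1$ and $H_2$ alternately gives a relation involving $\cI$, shorter words, and exactly one word of length three. Rotation by $180^\circ$ preserves $\cI$, fixes the hexagon and the pentapents, and swaps the two words of length three. Subtracting the rotated relation therefore leaves a pentafork relation, which is impossible.
\end{proof}

Number the bottom legs $1,2,3$ from the left and the top legs $4,5,6$ from the right. Call an element \emph{odd} if it changes sign under the reflection fixing corners $1$ and $4$.

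\begin{lem}\label{lem:odd}
We have $\cC_5=\cB_5$, and there is a nonzero odd null vector.
\end{lem}
\begin{proof}
If $\dim\cC_5>11$, choose $s\neq0$ orthogonal to $\cB_5$. Then $s\cB_5^*=0$ and $s=es$. The three elements $Y_1^*s$, $Y_2^*s$, $W^*s$ are independent, by the first paragraph of the previous proof. They are orthogonal to $\cB_6$, since $\cB_6\cB_5^*\subset\cB_5^*$. So the image of $\cB_6$ has dimension at most $39$, contradicting Lemma \ref{lem:forty}.

There are at least two independent relations among the $44$ basic boxes, and every nonzero relation involves a word of length three or four. By taking a linear combination, and multiplying by $H_1$ or $H_2$ if necessary, we get a relation involving exactly one word of length four. A reflection swaps the two words of length four. Subtracting the reflected vector, which is also null, and rotating gives the result.
\end{proof}

The next two lemmas take place in $\cF$, and assume only that the pairing is nondegenerate on $\cB_4$ and $\cB_5$. By \eqref{eq:gram5}, the elements $1-c$, $\nu_\alpha$, $\nu_\beta$ are then units of $K$. Evaluating $\nu_\alpha$ at $c=\beta$ and $\nu_\beta$ at $c=\alpha$ shows that $\alpha\beta(1-u)(1-v)\ne0$. Put
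\[
E_h=e(H-\bar h)=H-\bar h-(t-\bar h)I-\frac{1-\bar h}{d}\,U,
\]
so that $HE_h=hE_h$. Let $Z=Y_1^*HY_2$, and let $L$ consist of three arcs joining legs $23$, $56$ and $14$. Our reflection takes $Z$ to $H_1H_2$ and $L$ to $1$.

\begin{lem}\label{lem:curve}
There is a nonzero odd null vector if and only if, after possibly exchanging $\alpha$ and $\beta$,
\begin{equation}\label{eq:curve}
u^2v=\beta(1+v).
\end{equation}
In that case, with $\kappa=\alpha^2-\beta u(1-v)$, the element
\begin{equation}\label{eq:r}
r=(1\otimes E_\alpha)\bigl(Z-H_1H_2-\kappa(L-1)\bigr)(E_\alpha\otimes1)
\end{equation}
is orthogonal to every $6$-box of degree at most $10$.
\end{lem}
\begin{proof}
The odd null vectors are preserved by attaching $H$ at corner $1$ or $4$. Indeed, the only basic box which leaves $\cB_6$ under this operation is $\Pi_1$. It does not occur in an odd vector, and it becomes a symmetric tripent, which is orthogonal to odd vectors. So we may take an odd null vector which is an eigenvector for both operations. Like any null vector it is killed by caps and $Y$'s, so the eigenvalues $h,k$ lie in $\{\alpha,\beta\}$.

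The basic boxes with angle at least $3$ at both corners are
\begin{equation}\label{eq:six}
Z,\quad H_1H_2,\quad L,\quad 1,\quad Y_1^*Y_2,\quad \Pi_1 ,
\end{equation}
and the last two are symmetric. After projecting by $e$ at both corners, the odd part of $\cB_6$ is therefore free over $K\otimes K$ on $Z-H_1H_2$ and $L-1$. So our vector is $(1\otimes E_k)w(E_h\otimes1)$ for a combination $w$ of these two. This is true even if $\alpha=\beta$.

Put $\xi_h=Y_2(E_h\otimes1)=W-\bar hY_2-(t-\bar h)cY_1$ and $\xi'_k=Y_1(1\otimes E_k)=\xi_k+\nu_k(Y_1-Y_2)$ in $e\cB_5$. Then $[w]:=\xi_k'w\xi_h^*\in K$ must vanish. We have $\xi_k'H_1=k\xi_k+\nu_k(tY_1-W)$, and \eqref{eq:gram5} gives
\[
\xi_hY_1^*=0,\qquad \xi_hY_2^*=(1-c)\nu_h,\qquad (tY_1-W)(tY_2-W)^*=c(1-c)(c-2a).
\]
From these and their mirror images we find
\begin{gather*}
[L]=0,\qquad [Z]=c(1-c)^2\nu_h\nu_k,\qquad [1]=(1-c)\nu_h(h-\bar k-\nu_k),\\
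[H_1H_2]=hk[1]+(1-c)\nu_h\nu_k\bigl(h(t-h)+k(t-k)+c(c-2a)\bigr).
\end{gather*}
Since $[1]\neq0$, we may scale so that $w=Z-H_1H_2-\kappa(L-1)$ for some $\kappa$. The equation $[w]=0$ becomes
\[
(\kappa-hk)(h-\bar k-\nu_k)+\nu_k\bigl(c-2b-h(t-h)-k(t-k)\bigr)=0.
\]
If $h\ne k$ then $h=\bar k$, and this would make $c$ a scalar. So we may assume $h=k=\alpha$, and the equation reads
\[
(\kappa-\alpha^2)(\alpha-vc)+(vc-\beta)\bigl(c+2\alpha(\beta-u)\bigr)=0 .
\]
Expand in the basis $1,c$. The coefficient of $1$ vanishes exactly when $\kappa=\alpha^2-\beta u(1-v)$. The coefficient of $c$ is then $(1-v)(u^2v-\beta(1+v))$.

Conversely, assume \eqref{eq:curve}. The $K$-component of $Y_1rY_2^*$ vanishes by this calculation, and the $U$-component vanishes because $YE_\alpha=0$. The trace is $\langle r,Y_1^*Y_2\rangle$, which is zero by symmetry. So $Y_1rY_2^*=0$. This gives $\langle r,Z\rangle=0$ and $\alpha^2\langle r,L\rangle=\langle r,Y_1^*IY_2\rangle=0$. Being odd, $r$ is orthogonal to all of \eqref{eq:six}. Being an eigenvector killed by caps and $Y$'s at corners $1$ and $4$, it is orthogonal to all of $\cB_6$. Finally both tripents are symmetric, and Lemma \ref{lem:small} completes the proof.
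\end{proof}

Equation \eqref{eq:curve} is equivalent to $v(1-u)(\alpha-\beta)=\beta(1-v)$, so $\alpha\ne\beta$. Put $x=(1-u)/(\alpha-\beta)$ and $y=\beta^{-1}-1$. The equation says that $v(1-u)=\beta(x-1)$. Combining this with $2\beta=u-v(1-u)$ gives
\[
\beta=\frac1{1+y},\qquad u=\beta(1+x),\qquad \alpha=\frac{\beta y}{x},\qquad v=\frac{\beta(x^2+y)}{x},
\]
and then $uv=\alpha+\beta$ becomes $y^2=x^3+x^2-x$. Conversely these formulas solve \eqref{eq:param} and \eqref{eq:curve}, with $d$ and $t$ as in \eqref{eq:dt}. All the identities in $x$ and $y$ below are checked by substituting for $y^2$.

The two minimal idempotents $E_h/(h-\bar h)$ of $K$ have traces
\[
d_\alpha=(1-x)yP_4,\qquad d_\beta=-dyP_4/x .
\]
The remaining values of $\nu_\alpha$ and $\nu_\beta$ are $v\alpha-\beta=\beta^2(x^2-1)/x$ and $u\beta-\alpha=\beta^2(x-y)P_5/x$. Also $y^2-x^2=x(x^2-1)$ and $y^2-1=(x+1)(x^2-1)$. It follows that the pairing is nondegenerate on $\cB_4$ and $\cB_5$ exactly when $y(x^2-1)dP_4P_5\neq0$.

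\begin{lem}\label{lem:rank}
At such a point, the pairing on $\cB_6$ has rank $42$ if $P_6\ne0$ and rank $37$ if $P_6=0$.
\end{lem}
\begin{proof}
The space $\cI$ is a nondegenerate algebra $M_1\times M_4\times M_3\times M_3$, with trace weights $1,d,d_\alpha,d_\beta$. Let $p$ and $q$ be the idempotent $E_\alpha/(\alpha-\beta)$ on the first two and the last two strands. On the orthogonal complement of $\cI$, the pairing of two words $w,w'$ in $p,q$ is $\theta(ww')$, where $\theta(w)=\tr(w)-\tr(w1_\cI)$.

Modulo $\cI$, the null vector $r$ is a nonzero multiple of $q(pq-z)p$, where
\[
z=1-\frac{\alpha^2-\kappa}{(\alpha-\beta)^2}=\frac{1-x}{1+y}\ne0,1 .
\]
Likewise $r^*$ gives $p(qp-z)q$. So $\theta$ descends to a trace on the algebra generated by two idempotents with these two relations. That algebra is $M_2\times\bbC^3$, where the three characters are $(p,q)=(1,0),(0,1),(0,0)$. Call the weights of $\theta$ on the four factors $w_0,w_1,w_1,w_2$.

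Both $p$ and $q$ vanish on $M_1$ and have rank one on the other three factors of $\cI$. On $M_4$ the matrix trace of $pq$ is $F^2$, where
\[
F=\frac{y(x^3+2xy-y)}{d\,x(1+y)}
\]
is the scalar by which the $90^\circ$ rotation of $E_\alpha/(\alpha-\beta)$ acts on $E_\alpha$. On the two copies of $M_3$, the formula for $[1]$ shows that it is $(\alpha-vc)^2/(\alpha-\beta)^2$ at $c=\alpha,\beta$. Therefore
\begin{align*}
zw_0=\theta(pq)&=d_\alpha^2/d-dF^2-d_\alpha\alpha^2(1-x)^2-d_\beta(1-z)^2=(x-1)yP_5P_6,\\
w_0+w_1=\theta(p)&=dd_\alpha-d^2+1,\\
w_2=\theta(1-2p)&=d(d_\beta-d_\alpha).
\end{align*}
Solving gives
\[
w_0=-y(1+y)P_5P_6,\qquad w_1=\frac{d(x+y)P_4P_5}{x},\qquad w_2=-\frac{dyP_4P_6}{x}. \qedhere
\]
\end{proof}

We can now prove the proposition. If $P_6=0$, the null vectors map to an isotropic subspace of a nondegenerate space of dimension at most $42-37$. The image of $\cB_6$ then has dimension at most $39$, contradicting Lemma \ref{lem:forty}. So $(x,y)\in\Omega$ and the rank is $42$. Hence $\dim\cC_6=42$ and $\cB_6$ spans it. The null space is two dimensional and $r$ spans its odd part. The eigenvalue of $r$ singles out $\alpha$, so $(d,t)$ determines $(x,y)$. \qed

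\begin{remark}
The image of our curve in the $(d,t)$-plane is the curve $Q_{4,5}=0$, which appears as a factor of a determinant in \cite[\S6]{MPS}. At the points of rank $37$ we have $d=x^2-x$, $d^2-3d-1=0$ and $t=(5-2d)/3$. These are the parameters of $H3$ and its conjugate.
\end{remark}

\subsection{The pentapent relation}
For the rest of the paper we fix a point of $\Omega$ and write $E=E_\alpha$. We have $r=\Pi_3-\Pi_2$ plus terms of lower degree. A \emph{flip} replaces a pentapent inside a diagram by one of the other two. Inserting a rotation of $\pm r$ in the same place gives the corresponding \emph{instance} of $r$. The degree of the instance is that of its two leading diagrams.

\begin{lem}\label{lem:local}
The following hold in $\cF$.
\begin{enumerate}[(a)]
\item The three rotations of $r$ sum to zero and span the null vectors.
\item Every instance with at most five legs and degree at most $11$ is zero. In particular caps and $Y$'s kill $r$.
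\item Attaching $H$ to $r$ at a corner where both pentapents have angle $2$ gives $\alpha r$. At any other corner it gives $\pm$ a tripent plus an element of $\cB_6$. Two such reductions of the same tripent differ by a null vector.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) follows from Lemma \ref{lem:rank} by comparing leading terms. The first claim in (c) is clear from \eqref{eq:r}. In the other claims, the element in question lies in $\cB_n$ by Lemma \ref{lem:small}, and is orthogonal to $\cB_n$ by Lemma \ref{lem:curve}.
\end{proof}

\section{Clusters of pentagons}

\begin{defn}
Given two boxes, each with a chosen corner of angle at least $2$, their \emph{join} is formed by connecting the two legs of one corner to the two legs of the other, and putting a new vertex with an outward leg on one of the two connecting edges. This creates one new face. Let $\cS_4=\{I,H\}$. For $n\ge5$, let $\cS_n$ be the set of joins of an element of $\cS_{n_1}$ with an element of $\cS_{n_2}$, where $n_1+n_2=n+3$. We call the elements of $\cS_n$, $n\ge5$, \emph{clusters}.
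\end{defn}

Joining with $H$ is the same as attaching an ear. Thus $\cS_5$ consists of the pentagon and $\cS_6$ of the three pentapents. The set $\cS_7$ consists of seven chains of three pentagons, and seven boxes in which two pentagons and a hexagon meet at a vertex. A cluster in $\cS_n$ has degree $3n-10$, and all its angles are at least $2$. A cluster has \emph{leaf $j$} if its corners $j$ and $j+1$ both have angle $2$, so that legs $j,j+1,j+2$ lie on an ear.

\begin{prop}\label{prop:exact}
The sum of the instances along any closed path of flips in $\cS_n$ is equal in $\cF_n$ to a combination of instances of degree less than $3n-10$.
\end{prop}

We begin with the combinatorics. For a set $A$ of vertices spanning $e(A)$ edges, put $\chi(A)=4|A|-3e(A)$. Equivalently $2\chi(A)=3|\delta A|-|A|$, where $\delta A$ is the set of edges and legs leaving $A$. Call $A$ \emph{tight} if $\chi(A)=5$. Edges and clusters are tight.

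\begin{lem}\label{lem:clusters}\mbox{}
\begin{enumerate}[(a)]
\item In a cluster, every set of at least two vertices has $\chi\ge5$, and every tight set spans an edge or a cluster.
\item For $n\ge7$ and any pentapent in a cluster $D\in\cS_n$, there is an expression of $D$ as a join with the pentapent inside one part. Hence flips preserve $\cS_n$.
\item For $n\ge5$, flips connect $\cS_n$, and they connect the subset with an $H$ at a given corner. For any two corners with no common leg, some element of $\cS_n$ has an $H$ at both.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $D$ be the join of $D_1$ and $D_2$. Deleting from $A$ a vertex with at most one neighbour in $A$ lowers $\chi$. So we may assume that there is no such vertex, and by induction that $A$ lies in neither part. Then $A_i=A\cap D_i$ has at least two vertices, and $\chi(A)\ge\chi(A_1)+\chi(A_2)-5\ge5$. If equality holds, then both $A_i$ are tight and $A$ contains all three connecting edges. The two connecting legs of $A_i$ are consecutive. Otherwise the part of $D_i$ between them would have no legs, and adding it to $A_i$ would lower $\chi$. So $A$ is the join of $A_1$ and $A_2$.

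(b) Consider a family of disjoint subclusters of $D$, at first just the pentapent. Give each face not inside a member a weight, by counting $2$ for each maximal run of its boundary along a member and $1$ for each other vertex. Suppose a face has weight $w\le5$. Its union with the members it meets has $\chi\le w$, with strict inequality if a member is met twice. By (a), $w=5$ and the union is a join of two members or edges. Replace these members by the union, and repeat.

Such a face exists until $D$ itself is a member. Indeed, take the first face, in a construction of $D$ by joins, which is not inside a member. Each of the two parts which it joins is an edge or lies inside a member, so its weight is at most $5$. The last step of the process gives the required join.

(c) By (a), for $n\ge6$ the clusters with leaf $j$ form a copy of $\cS_{n-1}$. Two leaves of a cluster have no common leg, and for $n\ge7$ the clusters with two given disjoint leaves form a copy of $\cS_{n-2}$. The last claim follows, since for $n\ge6$ two disjoint pairs of consecutive legs extend to disjoint triples.

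The other claims are clear for $n\le6$. For $n\ge7$, in a join of two clusters we can, by induction, flip either part so as to produce a leaf. The classes with a given leaf are connected, and they meet whenever the leaves are disjoint, so $\cS_n$ is connected. To preserve an $H$ at corner $1$, flip the part not containing it, and use only the leaves $0,1$ and $3,\dots,n-2$. These are still linked by disjointness.
\end{proof}

\subsection*{Proof of Proposition \ref{prop:exact}}
The case $n=6$ is Lemma \ref{lem:local}(a). Let $n\ge7$, use induction, and work modulo instances of lower degree. When $n=8$ we work modulo a smaller space $\cL$. It is spanned by the instances of degree at most $12$ which are obtained from $r$ by attaching at most one path at a corner, and then adding forks and separate trees. By Lemma \ref{lem:local}(b),
\begin{equation}\label{eq:L}
\parbox{0.82\textwidth}{$\cL$ contains every $7$-leg instance of degree at most $11$ with a fork added, and every $6$-leg instance of degree at most $10$ with a cup added.}
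\end{equation}

We need a \emph{potential}, meaning a function on $\cS_n$ whose difference across each flip is the corresponding instance. Note that two flips of disjoint pentapents commute modulo instances of lower degree.

\smallskip\noindent\emph{Step 1: clusters with a leaf.}
By induction the clusters with leaf $j$ have a potential $\Phi_j$. (For $n=8$ this holds modulo $\cL$, by the form of the result in Step 2.) For $3\le k-j\le n-3$ the difference $\Phi_j-\Phi_k$ is a constant $\epsilon(j,k)$ where both are defined. We must show that $\epsilon$ is a coboundary.

Let $4\le k-j\le n-4$. Take an element of $\cS_{n-4}$ with an $H$ at two suitable corners, and grow each $H$ into a pentapent by attaching two ears, so that the new legs are $j,\dots,j+3$ and $k,\dots,k+3$. Each pentapent has a flip which keeps its $H$ and moves its leaf by one place. This gives a closed path of four flips. For $n\ge9$ the pentapents are disjoint, so the sum along the path vanishes. For $n=8$ they share their $H$. Write the two copies of $r$ as $sE$ and $Es'$ with $\deg s=\deg s'=6$, using \eqref{eq:r}. The identity $(sE)s'=s(Es')$ then says that the sum lies in $\cL$.

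It follows that $\gamma_j=\epsilon(j,k)-\epsilon(j+1,k)$ does not depend on $k$. Hence
\[
\epsilon(j,k)=\gamma_j+\dots+\gamma_{k-1}+C
\]
for a constant $C$. Antisymmetry of $\epsilon$ gives $\sum_{j\bmod n}\gamma_j+2C=0$, so it is enough to show that $C=0$. For $n\ge9$ there is a cluster with three leaves. This gives $\sum\gamma_j+3C=0$, and so $C=0$.

\smallskip\noindent\emph{Step 2: seven boundary points.}
Here $C$ is, up to sign, the sum $s$ of the seven rotations of $r$ with an ear at corner $1$. We show that $s$ is a combination of copies of $r$ with a fork added.

Describe a connected box by its sequence of angles, and let $p_i$ be the pentafork with its fork at corner $i$. Expanding \eqref{eq:r} shows that $r$ is
\[
\Pi_3+\beta(p_3+p_6)-\kappa\,(2,1,3,2,1,3)+v(\kappa-a^2+a\beta+b)\,(2,1,4,1,2,2)+\cdots
\]
minus its reflection. The omitted terms are forests, and include no tree with angle $2$ at corner $1$. In the last coefficient, $v\kappa$, $-va^2$ and $vb$ come from attaching $H$ at corner $1$ and $I$ at corner $4$ to $L$, $Z$ and $H_1H_2$ respectively, and $va\beta$ comes from attaching only $I$ to $Z$. This coefficient simplifies to $-\beta v^2$.

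Subtract copies of $r$ with a fork from $s$, so that in every pentapent with a fork, the fork sits on the middle leg of a pentagon. The result $s'$ is invariant under rotations and changes sign under reflections. So it involves only boxes with no reflection symmetry. Apart from forests, the only candidates are the rotations of $Q=(4,1,2,3,2,2,2)$, a pentagon with a tree attached, and of its mirror image $\bar Q$.

The ear turns the two displayed trees into $\bar Q$ and $Q$. It turns $p_6$ into a symmetric box. It turns $p_3$ into a pentapent with a fork, and moving that fork contributes $-\beta\bar Q$. So the coefficient of $Q$ in $s'$ is $\beta^2+\kappa-\beta v^2$. By \eqref{eq:curve} we have $\alpha^2=(uv-\beta)^2=\beta(v+v^2-2uv+\beta)$, and therefore
\[
\beta^2+\kappa-\beta v^2=\beta(2\beta+v-u-uv)=0 .
\]

Thus $s'$ is a combination of forests. Attach a $Y$ at any corner. The result $s'Y$ involves no pentapent, and is odd for the reflection through the new leg. By Lemma \ref{lem:curve} it is orthogonal to all boxes of degree at most $6$. By symmetry it is orthogonal to one pentapent, and so to all three, since they agree modulo null vectors and lower terms. A null vector involving no pentapent is zero, so $s'Y=0$ at every corner.

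An asymmetric tree with seven legs has a corner of angle $4$. Attaching $Y$ there gives a pentafork, which arises from no other forest. So $s'$ involves no trees. The other asymmetric forests consist of a five-legged tree and an arc. Joining these two by a $Y$ gives a tree which arises from no other such forest. So $s'=0$.

\smallskip\noindent\emph{Step 3: eight boundary points.}
Here $C\in\cF_8/\cL$ is the sum along any closed path visiting the leaf classes $0,3,6,1,4,0$ in order. It is invariant under rotations and changes sign under reflections. Suppose that $C\ne0$.

Define the \emph{symbol} of an element of $\cF_8$ of degree $k\le12$ to be its part of degree $k$, modulo the leading terms of the generators of $\cL$ of degree $k$. Those leading terms are differences across flips, and boxes containing a tripent. Any linear dependence among them comes from closed paths in $\cS_6$ or $\cS_7$, or from two reductions of one tripent. By Lemma \ref{lem:local} and Step 2, the same combination of generators is then a combination of generators of lower degree. Hence every element of $\cL$ has symbol zero. It follows that all representatives of $C$ with nonzero symbol have the same symbol. Such representatives exist (take one of least degree), and their symbol changes sign under reflections.

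We claim that $C$ has a representative of degree at most $12$ in the image of $E$, attached at corner $1$. Call a cluster \emph{special} if it has an $H$ at corner $1$ which lies on a pentagon. Each consecutive pair of leaves in our list occurs in a special cluster. The special clusters with any one of these leaves are connected by flips. For the leaves $0$ and $1$ this is Lemma \ref{lem:clusters}(c). For the others it holds because the six special elements of $\cS_7$ are connected: the four chains form a path, and each of the other two flips to one of the chains. So we may choose our closed path among special clusters.

If the pentapent of a flip in this path contains the $H$, its instance lies in the image of $E$ by \eqref{eq:r}. Otherwise the instance is $\phi H$ for an instance $\phi\in\cL$, and
\begin{equation}\label{eq:HE}
\phi H-\phi E=\beta\phi+v\,\phi I+\frac{1-\beta}{d}\,\phi U .
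\end{equation}
In $\phi I$ and $\phi U$ the pentagon through the $H$ has become a square or a triangle. It is disjoint from the pentapent, or attached at a corner where both pentapents have angle $2$. Reducing it shows that \eqref{eq:HE} lies in $\cL$, by Lemma \ref{lem:local} and \eqref{eq:L}. Replacing each $\phi H$ by $\phi E$ proves the claim.

Choose such a representative $\sum\lambda_S\,SE$ of least degree, where the boxes $S$ have angle at least $3$ at corner $1$. Its leading terms are the leading terms of $\sum\lambda_S\,SH$, together with some boxes having a fork at corner $1$. Suppose its symbol were zero. By Lemma \ref{lem:clusters}(c), the leading terms $SH$ could be cancelled using flips which keep the $H$, and reductions of tripents. Each instance needed either lies in the image of $E$, or is $\phi H$ with $\deg\phi\le10$. In the second case we use $\phi E$ instead, which lies in $\cL$ by \eqref{eq:HE} and \eqref{eq:L}. This would lower the degree, a contradiction.

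So this representative gives the symbol of $C$, and we may use any corner in place of corner $1$. Each flip class in the symbol therefore has, for every corner, a member with angle $1$ or $2$ there. A fork is impossible, since angle $2$ on both sides of a fork gives a component with only four legs. If some leg ends on the cluster in which the flips take place, then so do its neighbours, and hence all eight legs. That needs degree $14$. Otherwise flips do not change the angles, all angles are $2$, and the box is the octagon. But the octagon is symmetric, so its coefficient is zero. This contradiction shows that $C=0$.

\smallskip\noindent\emph{Step 4: the other clusters.}
We now have a potential $\Phi$ on the clusters with a leaf. Fix a way of joining $\cS_{n_1}$ to $\cS_{n_2}$ with $n_1,n_2\ge5$. By induction the resulting copy of $\cS_{n_1}\times\cS_{n_2}$ has a potential. A leaf of such a join lies in one of the parts, and any leaf in one part occurs together with any leaf in the other. So we can normalize this potential to agree with $\Phi$.

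Suppose $D$ is the join of clusters $D_1,D_2$ along a face $\varphi$, and is also a join along another face $\varphi'$, say in $D_1$. The faces of $D_2$ together with $\varphi$ are connected and avoid $\varphi'$, so $D_2$ lies in one part of the second join. Flipping inside $D_2$ to produce a leaf shows that the two potentials agree at $D$. So all our potentials patch together. By Lemma \ref{lem:clusters}(b) they account for every flip. \qed

\section{Closed graphs}

A \emph{cut} of a connected closed graph is a set $A$ of vertices such that $A$ and its complement $A^c$ are nonempty and connected. Its \emph{size} is $|\delta A|$. The two sides of a cut are boxes, and we identify them with these boxes. A cut is \emph{short} if it has size at most $4$ and both sides contain a cycle, so that neither is basic.

\begin{defn}\label{def:prime}
A \emph{marked graph} is a connected trivalent graph on the oriented sphere with a set of marked faces, which are disjoint embedded polygons with at least five sides. A \emph{filling} replaces each marked $n$-gon by an element of $\cS_n$. A marked graph is \emph{prime} if it has no small faces, all its pentagons are marked, and every cut of size at most $6$ has a basic side. The set $\cP$ consists of one filling of each prime marked graph, up to isomorphism.
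\end{defn}

The set $\cP$ is infinite. Indeed, take the dual of a finely subdivided icosahedron and mark its twelve pentagons. One side of any cut of size at most $6$ contains at most one pentagon, so it is basic by Lemma \ref{lem:small}.

Theorem \ref{thm:42} follows from Proposition \ref{prop:nonexistence} and the next two propositions.

\begin{prop}[Realization]\label{prop:realization}
For each point of $\Omega$ and each function $\cP\to\bbC$, there is a trivalent category with dimensions $1,0,1,1,4,11,42$ which has these parameters and values.
\end{prop}

\begin{prop}[Uniqueness]\label{prop:uniqueness}
There is at most one such category.
\end{prop}

\subsection*{Proof of Proposition \ref{prop:realization} (Realization)}
Let $f$ be an invariant of closed graphs which is multiplicative under disjoint union, and which satisfies the small face relations and all instances of $r$. For an $n$-box $S$ with $n\le6$, choose $\ev S\in\cB_n$ such that $\langle\ev S,T\rangle=f(S\cdot T)$ for all $T\in\cB_n$. This is possible because the null vectors are instances. If $S$ is not basic we can take $\ev S$ to have lower degree than $S$, apart from the trivial case of removing loops. Put
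\[
\Delta(S,T)=f(S\cdot T)-\langle\ev S,\ev T\rangle=f\bigl((S-\ev S)\cdot T\bigr).
\]
If $\Delta=0$ for all $n\le 6$, then $f$ defines a category with the required dimensions, by Fact \ref{fact:MPS}(d) and Lemma \ref{lem:rank}. We achieve this first for $n\le4$ and then for $n\le6$. Both stages are inductions on the degree $m$ of the closed graph.

For $m\le18$ the small face relations define $f$. Instances vanish by Lemma \ref{lem:curve}. Also $\Delta=0$, because one of $S,T$ has degree at most $9$ and so reduces to $\cB_n$. From now on $m\ge20$. A marked graph whose fillings have degree $m$ has at least ten vertices.

\subsubsection*{Lifting cuts}
Each side of a cut $A$ of a marked graph $\Gamma$ meets each marked face in an arc, which may be empty or everything. A \emph{lift} of $A$ is a cut $\tilde A$ of a filling which agrees with $A$ on the unmarked vertices and divides the legs of each cluster as $A$ does. We require it to cut exactly two edges of each cluster whose face is split by $A$, and no edges of the other clusters. By Lemma \ref{lem:clusters}(a), an arc with one or two vertices lifts to a vertex or an $H$. Lifting preserves the size of a cut and does not decrease the number of faces on either side.

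\begin{lem}\label{lem:lift}
Two disjoint cuts of $\Gamma$ have disjoint lifts in a common filling. If their arcs omit exactly one vertex of a marked face, the lifts can be chosen to omit exactly one vertex of that cluster.
\end{lem}
\begin{proof}
Consider a marked $n$-gon with arcs of $k_1,k_2\ge2$ vertices which are not complementary. Take an element of $\cS_{n-k_1-k_2+4}$ with an $H$ at the two appropriate corners, and grow these by attaching $k_1-2$ and $k_2-2$ ears. Each $H$ with its ears is the required lift. If one vertex is omitted, we started from a pentagon and one vertex is left over. If the arcs are complementary, or if one has at most one vertex, it is enough to grow a single $H$.
\end{proof}

In each stage we will have a function $\mu(G,A)$ of a filling $G$ of $\Gamma$ and a cut $A$ of $G$. In the first stage it is defined on short cuts, and in the second on all cuts of size at most $6$. It will satisfy $\mu(G,A)=\mu(G,A^c)$ and the following rules.
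\begin{enumerate}[(R1)]
\item Disjoint non-basic cuts of $G$ have the same value.
\item A flip inside a cluster does not change the value, provided that the pentapent lies on one side of the cut, except possibly for an $H$ which the flip keeps.
\end{enumerate}
A \emph{slide} moves a fork or an $H$ from one side of a cut to the other. In the first stage a slide between short cuts preserves $\mu$, by (R1). In the second stage every slide will preserve $\mu$.

\begin{lem}\label{lem:independent}
All lifts of a cut $A$ of $\Gamma$ have the same value, which we call $\mu(A)$.
\end{lem}
\begin{proof}
An arc with one vertex can be slid across, making the cut smaller, so assume there are none. The two pieces of a split cluster have values of $\chi$ summing to $11$, so one of them is tight. By Lemma \ref{lem:clusters} we can flip inside that piece until it has an $H$ at the two cut edges. The other piece together with this $H$ is tight too. So the cluster is a union of two elements of $\bigcup_k\cS_k$ overlapping in an $H$. By Lemma \ref{lem:clusters}(c) and (R2), each can be changed to any other with an $H$ in the same place. If both arcs have at least three vertices, a slide moves the $H$ to either side. These moves connect any two lifts.
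\end{proof}

We will use the following induction twice. If all marked faces of $\Gamma$ are pentagons, then $\Gamma$ is its only filling. Otherwise, given a filling $G$, undo the last join in one of its larger clusters. When this join is an ear, $G$ is a filling of a marked graph $\Gamma_0$ in which the marked face is replaced by a smaller marked face $M$ and an adjacent unmarked pentagon $\varphi$. In general $\varphi$ may also be adjacent to a second marked face $M'$. The graph $\Gamma$ is recovered by \emph{absorbing} $\varphi$, that is, by marking it and erasing the edges it shares with marked faces. Every filling of $\Gamma_0$ is a filling of $\Gamma$. The following lemma transfers cuts from $\Gamma_0$ to $\Gamma$.

\begin{lem}\label{lem:transfer}
Let $A$ be a cut of $\Gamma_0$ which is disjoint from $\varphi$. If $A$ meets at most one marked neighbour of $\varphi$, then its lifts are lifts of a cut of $\Gamma$. If it meets two, then it has size at least $4$. In that case, if its size is at most $6$, one of the two regions between $A$ and $M\cup\varphi\cup M'$ determines a short cut of $\Gamma_0$ disjoint from $A$, and if its size is $4$ then $\Gamma_0$ has a short cut of size $4$ with a side containing exactly three vertices of $\varphi$.
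\end{lem}
\begin{proof}
In the first case a lift of $A$ cuts at most two edges of the joined cluster, which proves the claim. In the second, the cycle of faces crossed by the cut passes through the non-adjacent faces $M$ and $M'$. So it consists of two paths from $M$ to $M'$, each of length at least $2$. Closing either path through $\varphi$ gives a cut with one side disjoint from $A$. A path of length $2$ gives a cut of size $4$, and this is short because $M,M'$ are not adjacent, unless the middle face of the path is adjacent to $\varphi$.
\end{proof}

Only the first case of Lemma \ref{lem:transfer} will be used, because the two-neighbour case can be avoided as follows. Suppose $A$ is a cut of $\Gamma_0$ disjoint from $\varphi$. The edge shared by $\varphi$ and $M'$ is an arc of $M'$ disjoint from $A$. The construction in Lemma \ref{lem:lift} gives a lift of $A$ in which the cluster of $M'$ is grown from that edge by ears alone: start from the edge, and attach each ear so as to make a chain of pentagons leading to the arc of $A$. In this filling the cluster of $\Gamma$ has a leaf. So, after moving a cut off $\varphi$ once, we may replace $G$ by a filling whose last join is an ear, without changing the value of the cut. We refer to this as \emph{passing to an ear}. The inductions are on the number of faces of $G$ which lie inside clusters.

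We also use uncrossing. Suppose two cuts $A,B$ cross, so that all four \emph{quadrants} $A\cap B$, $A\cap B^c$, $A^c\cap B$, $A^c\cap B^c$ are nonempty. The values of $|\delta|$ on two opposite quadrants sum to at most $|\delta A|+|\delta B|$. So one of $A,A^c,B,B^c$ is the union of two quadrants, each with $|\delta|\le\frac12(|\delta A|+|\delta B|)$. Every component of a quadrant is a cut, and is disjoint from a side of $A$ and from a side of $B$.

\subsubsection*{First stage}
Assume that $f$ is defined in degrees less than $m$, and that there it satisfies the small face relations, the instances, and $\Delta=0$ for $n\le4$. Let $\Gamma$ have fillings of degree $m$. A \emph{solution} on $\Gamma$ is a function $\psi$ on its fillings which, together with $f$, satisfies the instances for flips inside the clusters. By Proposition \ref{prop:exact} and Lemma \ref{lem:clusters}(c), a solution exists and is unique up to adding a constant. For a short cut of a filling put
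\[
\mu(G,A)=\psi(G)-\langle\ev A,\ev A^c\rangle .
\]
The last term uses $f$ only in degrees less than $m$.

Rule (R1) holds because, by induction, both subtracted terms are the value of $f$ on $G$ with both boxes replaced by their images under $\ev$. For a flip on one side of the cut, (R2) also follows by induction. Suppose instead that the pentapent meets $A$ in an $H$. If a component of $A\setminus H$ contains a cycle, use that component in place of $A$. Otherwise $A$ has a single face, which is small and contains the $H$, and (R2) follows from Lemma \ref{lem:local}(b) and (c).

\begin{lem}\label{lem:short}
All short cuts of all fillings of $\Gamma$ have the same value. If there are any, then $\Gamma$ has a short cut.
\end{lem}
\begin{proof}
First let $A,B$ be short cuts of $\Gamma$ itself. If they do not cross, apply Lemma \ref{lem:lift} and (R1). If they cross, it is enough to find a quadrant which contains a cycle and has $|\delta|\le4$. We may assume that both quadrants in $A$ have $|\delta|\le4$. If neither contains a cycle, each is a vertex or an edge, and they are joined by at least two edges. Then the other two quadrants also have $|\delta|\le4$. One of them has at least three vertices, and so contains a cycle.

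It remains to show that the value of any short cut of a filling is taken by a short cut of $\Gamma$. By induction the lemma holds for $\Gamma_0$. Take a short cut of $\Gamma_0$ of least size, and let $A$ be the side containing at most two vertices of $\varphi$. Then $|\delta(A\setminus\varphi)|\le|\delta A|$. If a component of $A\setminus\varphi$ contains a cycle, it is a short cut disjoint from $\varphi$. Otherwise $A$ has a single face $\eta$, which is small and shares an edge with $\varphi$.

Suppose $\varphi$ has two marked neighbours. In the first case we pass to an ear. In the second case, the small face $\eta$ can meet only one of the two disjoint faces $M,M'$, unless it is a square containing the edge of $\varphi$ between them. If it misses $M'$, we can refill $M'$ by ears as before. If it is that square, we refill $M'$ by ears starting from a pentagon which contains both the edge shared with $\varphi$ and the adjacent edge shared with $\eta$. The face $\eta$ stays small. So we may assume that $\varphi$ is an ear on $M$.

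In the first case we are now done by Lemma \ref{lem:transfer}. In the second, suppose that the edge shared by $\eta$ and $\varphi$ has no end on $M$. Then $\eta$ is disjoint from $M$, since otherwise $\eta$ would be a square and $M,\varphi,\eta$ would give a short cut of size $3$. So the lifts of $\eta$ are lifts of a short cut of $\Gamma$. Suppose instead that $M,\varphi,\eta$ meet at a vertex. Fill $M$ so that this vertex is the middle of a leaf lying on a pentagon. That pentagon and $\varphi$ form a pentapent, and flipping it removes one side from $\eta$. The value of $\eta$ is unchanged by Lemma \ref{lem:local}(b), and the new face is a lift of a small face of $\Gamma$.
\end{proof}

Call $\Gamma$ \emph{reducible} if it has a short cut. It then has a \emph{canonical} solution, the one with $\mu=0$. If $\Gamma$ is not reducible, its faces are embedded polygons with at least five sides, and two faces share at most one edge. Moreover three mutually adjacent faces meet at a vertex, and in any cycle of four adjacent faces some opposite pair is adjacent. In particular any unmarked pentagon can be absorbed. Call $\Gamma$ \emph{terminal} if it is not reducible and all its pentagons are marked.

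Starting from a connected graph $G$ of degree $m$ with no marks, absorb pentagons until the result is reducible or terminal.

\begin{lem}\label{lem:newman}
Either this process always ends at the same terminal graph, with the same clusters in $G$, or it always ends at a reducible graph, and the canonical solutions all take the same value at $G$.
\end{lem}
\begin{proof}
As in Newman's lemma, it is enough to compare the graphs $\Gamma_1,\Gamma_2$ obtained by absorbing two different pentagons $\varphi_1,\varphi_2$ of a graph $\Gamma$ which is not reducible. Note that absorbing a pentagon of a reducible graph preserves reducibility and the canonical solution, by Lemma \ref{lem:short}.

If no marked face meets $\varphi_1$ and $\varphi_2$ at a common vertex, then these two pentagons and their marked neighbours form a forest in the dual graph. Each pentagon can then be absorbed after the other, with the same result.

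Otherwise, fill the marked faces so that $\varphi_1$ and $\varphi_2$ remain pentagons, and so that they form a tripent with a pentagon $\lambda$ at the common vertex. Flipping $\lambda\cup\varphi_1$ gives a filling of $\Gamma_1$ in which $\varphi_2$ is a square, and symmetrically for $\Gamma_2$. So both are reducible. Their canonical solutions are given on this filling by two reductions of the tripent, and these agree by Lemma \ref{lem:local}(c). Hence they agree on all fillings of $\Gamma$.
\end{proof}

In the reducible case let $f(G)$ be this common value. For each terminal $\Gamma$ choose any solution, and use it to define $f$ on the fillings of $\Gamma$. This is well defined. Indeed, each filling leads back to $\Gamma$ by absorbing its joins in order. Two identifications of $G$ with a filling therefore differ by an automorphism of $\Gamma$, and the finite group of automorphisms acts on the solutions by translations, hence trivially. Extend $f$ multiplicatively to disconnected graphs.

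Every instance of degree $m$ holds. To see this, collapse the pentapent to a marked hexagon and continue absorbing; then $f$ is given on both leading graphs by a single solution. By construction $\Delta=0$ on short cuts. If $n\le4$ and a side is disconnected, then either it is a forest, or a component containing a cycle has fewer legs and can be replaced by its image under $\ev$, by induction on $n$. So $\Delta=0$ for all $n\le4$, and this includes the small face relations.

This completes the first stage. We have one free value for each terminal graph, and the values of $f$ in degree at most $m$ depend only on the choices in degree at most $m$.

\subsubsection*{Second stage}
Let $f$ be given by the first stage, and assume that $\Delta(S,T)=0$ whenever $n\le6$ and $\deg S+\deg T<m$. A disconnected box is equivalent to an element of $\cB_n$ by the first stage. So we need only consider $\mu(G,A)=\Delta(A,A^c)$ for cuts of connected graphs of degree $m$. This vanishes if the size is at most $4$ or if a side is basic.

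For (R1), write $G$ as two boxes $A,B$ joined by an annulus. By induction, $\mu(G,A)$ is the value of $f$ when $A-\ev A$ and $B-\ev B$ are inserted in the annulus, and this is symmetric in $A$ and $B$. Modulo relations satisfied by $f$, the spaces $\cB_n$ are preserved by attaching $Y$ and $H$ and by the adjoint operations, by Lemmas \ref{lem:small} and \ref{lem:local}. So $\ev$ commutes with these operations, and slides preserve $\mu$. Rule (R2) follows from this and the induction hypothesis. By Lemma \ref{lem:lift}, a slide between cuts of $\Gamma$ of size at least $3$ is realized by a slide in some filling, so it preserves $\mu$ as well.

\begin{lem}\label{lem:live}
Suppose a cut of $\Gamma$ has nonzero value. Then neither side is basic or contains a short cut. For any embedded face $\varphi$ with at most five sides, there is a cut with the same value which is disjoint from $\varphi$. In particular $\Gamma$ has no small face.
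\end{lem}
\begin{proof}
A basic side can be shrunk by slides to size at most $4$. A short cut inside one side has value zero and is disjoint from the other side, contradicting Lemma \ref{lem:lift} and (R1).

Let $A$ be the side containing at most two vertices of $\varphi$. If $A\setminus\varphi$ is connected, we reach it by slides. If not, it has two components whose sizes sum to at most $6$. Neither is short, so both are trees, and then $A$ is basic. Finally, a small face lying in one side would give a short cut inside that side.
\end{proof}

It follows that every nonzero value of $\mu$ on a cut of a filling of $\Gamma$ is the value of a cut of $\Gamma$. Indeed, by induction it is the value of a cut of $\Gamma_0$, which we may take disjoint from $\varphi$. After passing to an ear and repeating this step, Lemma \ref{lem:transfer} applies.

\begin{lem}\label{lem:same}
If $\Gamma$ is reducible, all its cuts have value zero. If $\Gamma$ is terminal, all its cuts of size at most $6$ with no basic side have the same value.
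\end{lem}
\begin{proof}
Suppose $\mu(B)\ne0$. Let $A$ be a cut with no basic side, taken to be short if $\Gamma$ is reducible. We show that $\mu(A)=\mu(B)$, which proves both claims. Since $\Gamma$ has no small face, a non-basic cut has at least three faces, and its lifts are non-basic. So (R1) applies to disjoint non-basic cuts of $\Gamma$, and we may assume that $A$ and $B$ cross.

Some side $S$ of $A$ or $B$ is the union of two quadrants with $|\delta|\le6$, and with $|\delta|\le5$ if $A$ is short. If a component of one of them is non-basic, apply (R1) twice. Suppose not. If $A$ is short, then $S$ has at most ten vertices, with equality only if it consists of two disjoint pentagons. If $\Gamma$ is terminal, then its pentagons are disjoint, so each quadrant has at most six vertices and $S$ is too small to contain three pentagons. In both cases $S$ is basic by Lemma \ref{lem:small}. This contradicts Lemma \ref{lem:live} or the choice of $A$.
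\end{proof}

Every connected graph of degree $m$ is a filling of a reducible or terminal graph $\Gamma$. If $\Gamma$ is reducible or prime, we have shown that $\Delta$ vanishes on all cuts of its fillings. Otherwise $\Gamma$ is terminal, and its cuts with no basic side have a common value $\mu_0$. Both sides of such a cut have more than eight vertices, so $\langle\ev A,\ev A^c\rangle$ involves $f$ only in degrees less than $m$. Subtracting $\mu_0$ from the free value for $\Gamma$ therefore makes $\Delta$ vanish on these cuts, and hence on all cuts of fillings of $\Gamma$. This affects no other graph of degree at most $m$.

This completes the induction. We never had to adjust the free value of a prime graph, so $f$ takes the prescribed values on $\cP$. \qed

\subsection*{Proof of Proposition \ref{prop:uniqueness} (Uniqueness)}
By Proposition \ref{prop:nonexistence} the basic boxes span, so the invariant $f$ of such a category satisfies $r=0$ and $\Delta=0$. Suppose two such invariants agree on $\cP$ and in degrees less than $m$, where $m\ge20$. In degree $m$ their difference is unchanged by flips. It vanishes on a graph with a small face. It also vanishes on any other graph having a cut of size at most $6$ with no basic side, since $\Delta=0$ then expresses $f$ through smaller graphs. By absorbing pentagons and lifting cuts, every connected graph is related by flips to a graph of one of these kinds or to an element of $\cP$. So the two invariants are equal, and Fact \ref{fact:MPS}(d) completes the proof. \qed

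\section{Prospects}

We do not know whether the free values in Theorem \ref{thm:42} can be chosen so that every $\cC_n$ is finite dimensional, or so that the category is semisimple. The traces $d_\alpha,d_\beta,w_0,w_1,w_2$ factor much as quantum dimensions do, and two of them vanish together at $H3$. It would be interesting to know whether $H3$ is a truncation of a semisimple family over this curve, in the way that fusion categories arise from quantum groups at roots of unity.

We have not treated vertices with a nontrivial rotational eigenvalue, for which \cite[\S7]{MPS} has a parallel classification up to the bound $40$. The argument with two idempotents in Section 4 seems a natural place to start.

\end{document}
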